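\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\set}[2]{\{\,{#1}\mid{#2}\,\}}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\sbsq}{{\subseteq}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Can}{{2^\N}}
\newcommand{\Bai}{{\N^\N}}
\newcommand{\Seq}{\N^{<\N}}
\newcommand{\Seqd}{2^{<\N}}
\newcommand{\cred}{\leqslant_c}
\newcommand{\ceq}{\cong_c}
\newcommand{\Sep}{\mathbf{Sep}}
\newcommand{\HB}{\mathbf{HB}}
\newcommand{\BS}{\mathfrak{B}}
\newcommand{\PF}{\mathcal{PF}}

\title[Why is the separable Hahn-Banach theorem $\Sep$-complete?]
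{Why is the separable Hahn-Banach theorem\\ $\Sep$-complete?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gherardi and Marcone proved that extending a functional on a separable
Banach space without increasing its norm is computably equivalent to
separating two disjoint enumerated sets of natural numbers. We give a
short, self-contained proof of this equivalence. In one direction, a
separating set chooses signs for a dense sequence in $X\times\R$, and the
signed vectors generate the epigraph of an extension. This uses no
compactness, no iteration of incomputable operations, and no form of the
Hahn-Banach Theorem. In the other direction, both sets are coded into a
single unit vector of $\ell^1$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the position of the Hahn-Banach Theorem in computable
analysis (see \cite{Weih00} for the general theory). There an existence
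theorem is treated as a multi-valued function from instances to solutions,
and such functions are compared by computable reducibility $\cred$, now
known as Weihrauch reducibility.

Two multi-valued functions are involved. The first, $\HB$, receives a
separable real Banach space $X$, a closed subspace $A$, and a linear
functional $f:A\to\R$ of norm $1$. It returns a linear extension of $f$ to
$X$ of norm $1$. The second, $\Sep$, receives enumerations of two disjoint
subsets of $\N$ and returns a set separating them. The main theorem of
Gherardi and Marcone (\cite[Theorems 8.11 and 8.12]{GM}) is
\[
\HB \ceq \Sep.
\]
It is the uniform counterpart of Brown and Simpson's result (\cite{BS})
that in reverse mathematics the separable Hahn-Banach Theorem is equivalent
to Weak K\"onig's Lemma.

The proof of $\HB\cred\Sep$ in \cite{GM} builds on work of Brattka
(\cite{Bra08}). It extracts a linearly independent fundamental sequence,
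decides equality of rational combinations, proves a uniform computable
Banach-Alaoglu Theorem, and selects a point from a closed subset of a
compact subset of $\R^\N$. This selection is reduced to finding paths in
bounded trees, then in binary trees, and finally to $\Sep$. For the
converse, following \cite{MNS} and \cite[Theorem IV.9.4]{sosoa}, a new
Banach space is assembled for each instance of $\Sep$ from a sequence of
perturbed two-dimensional norms.

The simplest earlier proof of the upper bound known to us is due to Brattka
and Sorg (\cite{BrSo}), who work with a fixed computable normed space. They
use the classical one-step extension theorem to reduce each step to the
Intermediate Value Theorem, and run these steps in an infinite loop. Their
argument is brief, but to reach $\Sep$ it needs three further results: the
Intermediate Value Theorem reduces to Weak K\"onig's Lemma, the latter is
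closed under infinite loops (\cite{Bra25}), and it reduces to $\Sep$.
Brattka and Sorg also prove that the lower bound already holds for the
space $\ell^1$.

Our proof of $\HB\cred\Sep$ goes straight to $\Sep$ and needs none of the
results above. For each rational vector $x$ and rational number $\alpha$ we
choose one of the requirements $g(x)\leq\alpha$ and $g(x)\geq\alpha$ on the
desired extension $g$. By the triangle inequality, one of the two is always
consistent with the earlier choices. Inconsistency is enumerable, so one
separating set makes all the choices, and $g$ can be read off from them. No
intermediate subspaces or functionals are constructed, and the existence of
an extension is a conclusion of the argument. For $\Sep\cred\HB$ we write
down a unit vector of $\ell^1$ which is negative on one of the given sets
and positive on the other. Any functional norming this vector separates
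the sets.

Several ingredients are borrowed. The elimination step in Lemma
\ref{consistent} is the classical one for extending partial orders on
abelian groups (see \cite{Fuchs}, and \cite{HaS} for the connection between
orderability and Weak K\"onig's Lemma). Reasoning about finite sets of
formal inequalities is familiar from point-free proofs of the Hahn-Banach
Theorem (\cite{CC,Coq}). Lemma \ref{steer} is a version of the usual
derivation of Weak K\"onig's Lemma from separation (\cite[Lemma
IV.4.4]{sosoa}, \cite[Theorem 6.7]{GM}). The vector in Theorem
\ref{reversal} is an infinite-dimensional analogue of the vector $(1,r)$ in
a two-dimensional construction of Ishihara (\cite{Ish}; see also
\cite[\S4]{BrSo}). Everything we use is proved below.\smallskip

Section \ref{section:ca} fixes the notion of reducibility, and Section
\ref{section:Sep} proves the one property of $\Sep$ that we need. Section
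\ref{section:BS} recalls how spaces and functionals are represented; all
the problems and representations are those of \cite{GM}. The two reductions
are in Section \ref{section:HB}.

\subsection{Notation for sequences}
We write $\Seq$ and $\Seqd$ for the sets of finite sequences of natural
numbers and of bits. The empty sequence is $\lambda$, the length of $t$ is
$|t|$, and $t*i$ is $t$ with $i$ appended. If $z$ is an infinite sequence,
$z[n]$ is its initial segment of length $n$. Finite sequences are coded by
natural numbers in a standard computable way, and $t+2$ means the code of
$t$ plus $2$. We also fix a computable pairing bijection
$\langle\cdot,\cdot\rangle$ and a standard enumeration $a_\Q$ of $\Q$.

\section{Multi-valued functions and reducibility}\label{section:ca}

A \emph{represented space} is a set $Y$ with a partial surjection from
$\Bai$ onto $Y$. The preimages of a point are its \emph{names}. Real
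numbers are named by rational Cauchy sequences with modulus $2^{-n}$. A
partial multi-valued function $F:\sbsq Y\toto Z$ between represented spaces
is \emph{computable} if some Turing functional turns every name of every
$y\in\dom(F)$ into a name of a member of $F(y)$. Any map on names with this
property is a \emph{realizer} of $F$.

\begin{definition}[Computable reducibility]\label{def:red}
We write $F\cred G$ if there are computable multi-valued functions $h$ and
$k$ such that, for every $y\in\dom(F)$, we have
$\emptyset\neq h(y)\subseteq\dom(G)$ and
\[
\emptyset\neq k(y,w)\subseteq F(y)\quad
\text{whenever $u\in h(y)$ and $w\in G(u)$.}
\]
We write $F\ceq G$ if $F\cred G$ and $G\cred F$.
\end{definition}

Computable realizers of $h$ and $k$ also witness Weihrauch reducibility in
its usual formulation on names.

\section{The multi-valued function $\Sep$}\label{section:Sep}

\begin{definition}[$\Sep$]
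For $p,q\in\Bai$ with $\ran(p)\cap\ran(q)=\emptyset$, let $\Sep(p,q)$ be
the set of all $r\in\Can$ which are $0$ on $\ran(p)$ and $1$ on $\ran(q)$.
A multi-valued function $F$ is \emph{$\Sep$-complete} if $F\ceq\Sep$.
\end{definition}

Every $r\in\Can$ computes a sequence $z_r\in\Can$ by the recursion
\[
z_r(n)=r(z_r[n]+2).
\]

\begin{lemma}\label{steer}
Suppose that $T\subseteq\Seqd$ contains $\lambda$, and contains $t*0$ or
$t*1$ whenever it contains $t$. From an enumeration of $\Seqd\setminus T$
we can uniformly compute $(p,q)\in\dom(\Sep)$ such that $z_r[n]\in T$ for
all $r\in\Sep(p,q)$ and all $n$.
\end{lemma}
\begin{proof}
Let the enumeration list at most one sequence at each stage. For $i<2$, put
$t$ into $E_i$ if $t*(1-i)$ is listed while $t*i$ has not yet been listed.
The sets $E_0$ and $E_1$ are disjoint, and we can compute $p$ and $q$ with
\[
\ran(p)=\{0\}\cup\set{t+2}{t\in E_0},\qquad
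\ran(q)=\{1\}\cup\set{t+2}{t\in E_1},
\]
using $0$ and $1$ as padding. Let $r\in\Sep(p,q)$ and $t\in T$. If $T$
contains only one successor $t*i$ of $t$, then $t\in E_i$ and so
$r(t+2)=i$. Otherwise $T$ contains both successors. In either case
$t*r(t+2)\in T$, and the claim follows by induction on $n$.
\end{proof}

\section{Banach spaces and their functionals}\label{section:BS}

An \emph{effective Banach space} is a nontrivial real Banach space $X$
together with a sequence $e:\N\to X$ whose span is dense. The
\emph{rational vectors}
\[
a_e(s)=\sum_{i<|s|}a_\Q(s(i))\,e(i)\qquad(s\in\Seq)
\]
are dense in $X$, and their rational linear combinations can be computed on
indices. Points of $X$ are named by Cauchy sequences of rational vectors
with modulus $2^{-n}$.

The set $\BS$ contains a copy of each effective Banach space, namely the
completion of the formal rational combinations under the corresponding
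pseudo-norm. The sequence $e$ is part of the object $X\in\BS$. A name of
$X$ lists all strict rational bounds on the distances between rational
vectors, which amounts to giving the sequence of reals $\|a_e(s)\|$. For
example, $\ell^1$ with its unit vectors has a computable name.

\begin{definition}[Partial functionals]
The space $\PF$ consists of the objects $f_{(X,A,c)}$, where $X\in\BS$, $A$
is a closed linear subspace of $X$, and $f:A\to\R$ is a bounded linear
functional of norm $c$. A name of $f_{(X,A,c)}$ has four components:
\begin{itemize}
\item a name of $X$;
\item names for the terms of a sequence $(y_j)$ in $A$ which is dense in
$A$;
\item a program and an oracle which together compute a realizer of $f$;
\item a name of $c$.
\end{itemize}
\end{definition}

From such a name we can compute the reals $f(y_j)$ and $\|a_e(s)-y_j\|$,
uniformly in $s$ and $j$. Conversely, to produce the third component it is
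enough to give a fixed algorithm which evaluates the functional from the
data at hand, since those data can serve as the oracle.

\section{The Hahn-Banach Theorem}\label{section:HB}

\subsection{The multi-valued function $\HB$}

\begin{definition}[$\HB$]
The inputs of $\HB:\sbsq\PF\toto\PF$ are the functionals of norm $1$, and
\[
\HB(f_{(X,A,1)})=\set{g_{(X,X,1)}\in\PF}{g\text{ extends }f}.
\]
\end{definition}

\subsection{Proof of $\HB\cred\Sep$}
Fix $f_{(X,A,1)}\in\PF$. We think of a pair $(x,\alpha)\in X\times\R$ as
the requirement $g(x)\leq\alpha$, so that its negative is the requirement
$g(x)\geq\alpha$. An extension $g$ of norm $1$ must satisfy
$g(x)\geq f(y)-\|x-y\|$ for all $y\in A$. The requirements we have to avoid
are therefore those in
\[
U=\set{(x,\alpha)\in X\times\R}{\exists y\in A\ \ \alpha+\|x-y\|<f(y)}.
\]
The set $U$ is open. It is closed under addition by the triangle
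inequality, and $0\notin U$ because $f(y)\leq\|y\|$ on $A$.

For $n=\langle s,j\rangle$ let
$v_n=(x_n,\alpha_n)=(a_e(s),a_\Q(j))$. The sequence $(v_n)$ is dense in
$X\times\R$.

\begin{definition}[Consistency]
For $t\in\Seqd$ let
\[
S_t=\Bigl\{\,\sum_{n<|t|}m_n(-1)^{t(n)}v_n \Bigm| m_n\in\N
\text{ for all } n<|t|\,\Bigr\}.
\]
We call $t$ \emph{consistent} if $S_t\cap U=\emptyset$.
\end{definition}

\begin{lemma}\label{consistent}
\mbox{}
\begin{enumerate}[(1)]
\item $\lambda$ is consistent, and if $t$ is consistent then so is $t*0$ or
$t*1$.
\item The inconsistent sequences can be enumerated uniformly from a name of
$f_{(X,A,1)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $S_\lambda=\{0\}$ and $0\notin U$. Suppose that $t$ is
consistent but neither successor is, and let $v=v_{|t|}$. Then $u+mv\in U$
and $u'-m'v\in U$ for some $u,u'\in S_t$ and $m,m'\in\N$. Since $t$ is
consistent, $m,m'>0$. Both $U$ and $S_t$ are closed under addition, so
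\[
m'(u+mv)+m(u'-m'v)=m'u+mu'\in U\cap S_t,
\]
a contradiction.

(2) By continuity, $t$ is inconsistent if and only if
$\alpha+\|x-y_j\|<f(y_j)$ for some $(x,\alpha)\in S_t$ and some $j$. The
members of $S_t$ can be listed as pairs of a rational vector and a rational
number. So we are searching for a strict inequality between reals
computable from the name.
\end{proof}

\begin{lemma}\label{functional}
Suppose that every initial segment of $z\in\Can$ is consistent.
\begin{enumerate}[(1)]
\item There is a linear extension $g:X\to\R$ of $f$ with $\|g\|=1$ such
that for all $n$
\begin{equation}\label{signs}
g(x_n)\leq\alpha_n\ \text{ if $z(n)=0$},\qquad
g(x_n)\geq\alpha_n\ \text{ if $z(n)=1$}.
\end{equation}
\item This $g$ is unique, and $g_{(X,X,1)}$ can be computed uniformly from
$z$ and $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $P$ be the closure of the increasing union $\bigcup_n S_{z[n]}$.
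Then
\[
P\cap U=\emptyset,\qquad P\cup(-P)=X\times\R,\qquad P+P\subseteq P.
\]
The first holds because $U$ is open, the second because $P\cup(-P)$ is
closed and contains every $v_n$, and the third because each $S_{z[n]}$ is
closed under addition. Define
\[
g(x)=\inf\set{\alpha\in\R}{(x,\alpha)\in P},
\]
allowing infinite values for the moment. We use the three properties in
turn.

By the first, $g(x)\geq f(y)-\|x-y\|$ for all $x\in X$ and $y\in A$. In
particular $g(x)\geq-\|x\|$ for all $x$, and $g\geq f$ on $A$.

By the second, every real $\alpha<g(x)$ satisfies $(-x,-\alpha)\in P$, and
hence $\alpha\leq-g(-x)$. Therefore $g(x)\leq-g(-x)\leq\|x\|$. So $g$ is
finite, and $|g(x)|\leq\|x\|$.

By the third, $g(x+x')\leq g(x)+g(x')$. The reverse inequality also holds,
because
\[
g(x)\leq g(x+x')+g(-x')\leq g(x+x')-g(x').
\]

Thus $g$ is additive. Since $|g(x)|\leq\|x\|$, it is continuous, and hence
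linear with $\|g\|\leq1$. On $A$ the linear functional $g-f$ is
nonnegative, so it vanishes. Consequently $g$ extends $f$ and $\|g\|=1$.
Finally, \eqref{signs} follows from $(-1)^{z(n)}v_n\in P$.

(2) Given $x\in X$ and a rational $\varepsilon>0$, read off from the name
of $x$ an index $s$ with $\|x-a_e(s)\|<\varepsilon$. Search for $i$ and $j$
such that
\[
z(\langle s,i\rangle)=1,\qquad z(\langle s,j\rangle)=0,\qquad
a_\Q(j)-a_\Q(i)<\varepsilon.
\]
By \eqref{signs}, any sufficiently close rationals
$a_\Q(i)<g(a_e(s))<a_\Q(j)$ qualify, so the search ends. Again by
\eqref{signs}, the pair found satisfies
$a_\Q(i)\leq g(a_e(s))\leq a_\Q(j)$, whence
$|g(x)-a_\Q(i)|<2\varepsilon$. So $z$ determines $g$ and computes a
realizer of it. The other components of a name of $g_{(X,X,1)}$ are the
given name of $X$, the dense sequence $a_e$, and the number $1$.
\end{proof}

\begin{theorem}\label{forward}
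$\HB\cred\Sep$.
\end{theorem}
\begin{proof}
Given $f_{(X,A,1)}$, let $T$ be the set of consistent sequences. It does
not depend on the name of the input. By Lemmas \ref{consistent} and
\ref{steer}, from any name we can compute $(p,q)\in\dom(\Sep)$ such that,
for every $r\in\Sep(p,q)$, all initial segments of $z_r$ lie in $T$. Let
$h(f_{(X,A,1)})$ be the set of the pairs obtained in this way. Whenever all
initial segments of $z_r$ lie in $T$, let $k(f_{(X,A,1)},r)$ be the element
of $\HB(f_{(X,A,1)})$ which Lemma \ref{functional} computes from $z_r$ and
$X$. Then $h$ and $k$ are as in Definition \ref{def:red}.
\end{proof}

\begin{remark}
The vectors $e(i)$ may be linearly dependent, and the sequence $(v_n)$ may
contain repetitions. We never have to detect this, since the only tests
performed on vectors are the strict inequalities of Lemma
\ref{consistent}(2). This is why no effective independence lemma is needed.
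\end{remark}

\subsection{Proof of $\Sep\cred\HB$}

\begin{theorem}\label{reversal}
$\Sep\cred\HB$.
\end{theorem}
\begin{proof}
Let $X=\ell^1$, with the unit vectors $e(n)$. Given $(p,q)\in\dom(\Sep)$,
let
\[
x=\sum_{n\in\N}2^{-n-2}\bigl(e(q(n))-e(p(n))\bigr).
\]
The first $N$ terms approximate $x$ within $2^{-N}$, so $x$ is computable
from $(p,q)$. The ranges of $p$ and $q$ are disjoint, so no cancellation
occurs. Hence $\|x\|=1$, and the coordinate $x_{q(0)}$ is at least $1/4$.

Let $A=\R x$ and $f(\alpha x)=\alpha$, so that $\|f\|=1$. The rational
multiples of $x$ are dense in $A$, and $f$ is evaluated by the formula
$f(y)=y_{q(0)}/x_{q(0)}$. Thus $h(p,q)=f_{(X,A,1)}$ is computable.

Now let $g_{(X,X,1)}\in\HB(f_{(X,A,1)})$. Then
\[
0=1-g(x)=\sum_{n\in\N}2^{-n-2}
\Bigl(\bigl[1-g(e(q(n)))\bigr]+\bigl[1+g(e(p(n)))\bigr]\Bigr).
\]
Since $\|g\|=1$, every square bracket is nonnegative, and so all of them
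vanish. That is, $g(e(m))=-1$ for $m\in\ran(p)$ and $g(e(m))=1$ for
$m\in\ran(q)$. For each $m$ compute a rational within $1/2$ of $g(e(m))$,
and let $r(m)$ be $1$ if this rational is positive and $0$ otherwise.
Whichever name of $g$ is used, $r\in\Sep(p,q)$. This procedure defines the
required $k$.
\end{proof}

Theorems \ref{forward} and \ref{reversal} together give the result of
Gherardi and Marcone. Since the last proof uses only lines in $\ell^1$, we
also recover the theorem of Brattka and Sorg that this one space suffices.

\begin{cor}
$\HB\ceq\Sep$. The same holds for the restriction of $\HB$ to functionals
on one-dimensional subspaces of $\ell^1$.
\end{cor}

\end{document}
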